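# The Complexity of Constrained Coalitional Games via Simultaneous Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a constrained coalitional game, payoff distributions must satisfy a system of mixed-integer linear inequalities. Greco, Malizia, Palopoli, and Scarcello determined the complexity of the checking and non-emptiness problems for the core and the bargaining set of these games. Their classification reaches the third level of the polynomial hierarchy.

In this paper, a simpler proof of the whole classification is given. All hardness results follow from two worth functions over one set of players. The small certificates needed for the membership results come from one invariant, which says that a set looks like a cone near every rational point, within a radius inversely proportional to the denominator. The invariant is handled by the pigeonhole principle alone, so no polyhedral decomposition is needed, and integer variables need no separate treatment.

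## 1. Introduction

Coalitional games describe how a group of agents can share what they earn together. If each coalition may split its worth in any way, the game has *transferable utility* (TU). Otherwise, it has *non-transferable utility* (NTU), and the admissible splits are part of its description (Aumann & Peleg, 1960). In both cases, one looks for outcomes that no group has a good reason to abandon. The *core* and the *bargaining set* are two classical ways to make this precise.

Greco, Malizia, Palopoli, and Scarcello (2010) introduced *constrained games*, which are the NTU games obtained by imposing mixed-integer linear constraints on a TU game. Their main result, reproduced in Figure 1 below, gives the complexity of checking whether a vector is in the core or in the bargaining set, and of deciding whether these sets are non-empty.

### 1.1 Small Certificates for Constrained Games

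The upper bounds in this classification are the natural ones if payoffs can be guessed. However, payoffs are real vectors, and they are subject to exponentially many quantified conditions involving possibly unbounded integer variables. The difficulty is to show that polynomially many bits suffice.

Greco et al. (2010) write the relevant sets as differences of unions of projected polyhedra. They take a maximal convex subset, bound its vertices, and pass to a barycenter. Integer variables are first bounded and then enumerated. For the non-emptiness of the bargaining set, the argument must be adapted to a further projection and complementation. Their lower bounds use five reductions, built on four different games.

We never describe these sets. We only keep track of the radius within which a set is a cone around a rational point. This radius is unaffected by complements, unions, and intersections, however many sets are involved. In particular, integrality costs nothing, because it is a union of hyperplanes.

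### 1.2 Contribution and Organization

The classification is due to Greco et al. (2010), and our contribution is its proof. In particular:

▶ We prove two short lemmas on locally conical sets, which replace all of the polyhedral analysis.

▶ We derive every lower bound from two games, one for each solution concept. Each game serves for both the checking and the non-emptiness problem.

▶ We retain the full strength of the result. Hardness holds for cohesive games with polynomial-time worth functions. Membership holds for non-deterministic polynomial-time worth functions, with no assumption on the precision of payoffs. Strict inequalities are allowed as well.

No lemma of Greco et al. (2010) is used. The classical facts that we need are stated in Section 4.1.

Section 2 fixes the game-theoretic notions, and Section 3 treats conical sets. The classification is stated and proved in Section 4. Related work is discussed in Section 5.

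## 2. Coalitional Games

A TU game is a pair $\mathcal G=\langle N,v\rangle$, where $N$ is a finite set of players and $v$ assigns a *worth* to each *coalition*, that is, to each non-empty $S\subseteq N$. The game is *cohesive* if the worths of the parts of any partition of $N$ sum to at most $v(N)$. We write $x(S)=\sum_{k\in S}x_k$.

### 2.1 Constrained Games

Let $\mathtt{LC}$ be a finite system of linear (in)equalities with rational coefficients. Its variables are the *player variables* $x_k$, for $k\in N$, and possibly some *auxiliary* ones. The variables in a set $int(\mathtt{LC})$ range over $\mathbb Z$, and the others range over $\mathbb R$.

In the *constrained game* $\mathcal G|_{\mathtt{LC}}$, a vector $y\in\mathbb R^S$ is *$S$-feasible* if $y(S)\le v(S)$ and $y$ extends to a solution of $\mathtt{LC}$. A TU game is the special case $\mathtt{LC}=\varnothing$.

A coalition $S$ *blocks* $x\in\mathbb R^N$ if some $S$-feasible $y$ has $y_k>x_k$ for all $k\in S$. An *imputation* is an $N$-feasible vector that is blocked neither by $N$ (efficiency) nor by a singleton (individual rationality).

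### 2.2 Core and Bargaining Set

**Definition 2.1.** The *core* $\mathscr C$ of a game is the set of $N$-feasible vectors that no coalition blocks. □

In a TU game, the core is thus defined by $x(N)\le v(N)$ and $x(S)\ge v(S)$ for all $S$.

An *objection* of $i$ against $j$ to $x$ is a pair $(y,S)$ such that $i\in S$, $j\notin S$, and $y$ is $S$-feasible with $y_k>x_k$ for all $k\in S$. A *counterobjection* to it is a pair $(z,T)$ such that $j\in T$, $i\notin T$, and $z$ is $T$-feasible, with $z_k\ge y_k$ on $T\cap S$ and $z_k\ge x_k$ on $T\setminus S$. An objection with no counterobjection is *justified*.

**Definition 2.2.** The *bargaining set* $\mathscr B$ of a game is the set of imputations that admit no justified objection. □

## 3. Conical Sets

Throughout, $\|\cdot\|$ is the maximum norm, and $q$, $Q$, and $K$ are positive integers. Our only tool is Dirichlet's theorem on simultaneous approximation.

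**Lemma 3.1** (Dirichlet). *For all $x\in\mathbb R^d$, $q$, and $Q$, there are a positive integer $r\le Q^d$ and a point $p\in\frac1{qr}\mathbb Z^d$ such that $\|x-p\|<\frac1{qrQ}$.*

*Proof.* Cut $[0,1)^d$ into $Q^d$ half-open cubes of side $1/Q$. Two of the vectors $tqx$, for $t=0,\dots,Q^d$, have their fractional parts in the same cube. If $r$ is the difference of their indices, then $rqx$ is at distance less than $1/Q$ from an integer vector. Divide by $qr$. □

**Definition 3.2.** A set $A\subseteq\mathbb R^d$ is *$K$-conical* if, for every $q$, every $p\in\frac1q\mathbb Z^d$, and all $h\in\mathbb R^d$ and $\lambda>0$ with $\|h\|,\|\lambda h\|<\frac1{qK}$,
$$p+h\in A\iff p+\lambda h\in A.$$
□

A $K$-conical set is also $K'$-conical for every $K'\ge K$. The next lemma shows how $K$ behaves when sets are built from linear constraints.

**Lemma 3.3.**

*(1) Let $c\in\mathbb Z^d$ and $c_0\in\mathbb Z$, with $\sum_k|c_k|\le K$. Then the sets defined by $c\cdot x\le c_0$, by $c\cdot x<c_0$, and by $c\cdot x=c_0$ are $K$-conical.*

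*(2) Complements, arbitrary unions, and arbitrary intersections of $K$-conical sets are $K$-conical. In particular, $\{x\mid x_k\in\mathbb Z\}$ is $1$-conical.*

*(3) If $A\subseteq\mathbb R^d\times\mathbb R^e$ is $K$-conical, then its projection $B$ onto $\mathbb R^d$ is $(2K)^{e+1}$-conical.*

*Proof.* (1) We check that $c\cdot x-c_0$ has the same sign at $p+h$ and at $p+\lambda h$. This is clear if $c\cdot p=c_0$. Otherwise $|c\cdot p-c_0|\ge1/q$, while $|c\cdot h|$ and $|c\cdot\lambda h|$ are less than $1/q$.

(2) The equivalence in Definition 3.2 is preserved by these operations. The last set is the union of the hyperplanes $x_k=t$, for $t\in\mathbb Z$.

(3) Let $L=(2K)^{e+1}$, $p\in\frac1q\mathbb Z^d$, and $\|h\|,\|\lambda h\|<\frac1{qL}$. By symmetry, it suffices to show that $p+h\in B$ implies $p+\lambda h\in B$. We may assume $\lambda\le2$, since larger factors are reached by repeated doubling inside the same ball.

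Choose $y$ with $(p+h,y)\in A$. Lemma 3.1, with $Q=2K$, gives $r\le(2K)^e$ and $s\in\frac1{qr}\mathbb Z^e$ such that $\|y-s\|<\frac1{2qrK}$. Since $L\ge 2rK$, the same bound holds for $\|h\|$. Hence $(h,y-s)$ and $\lambda(h,y-s)$ both have norm less than $\frac1{qrK}$. Applying Definition 3.2 to $A$ at the point $(p,s)\in\frac1{qr}\mathbb Z^{d+e}$, we get
$$(p+\lambda h,\ s+\lambda(y-s))\in A.$$
So $p+\lambda h\in B$. □

We now find a point with a small denominator by rounding one coordinate at a time. The iteration is in the style of Frank and Tardos (1987).

**Lemma 3.4.** *Every non-empty $K$-conical set $A\subseteq\mathbb R^d$ meets $\frac1q\mathbb Z^d$ for some $q\le(2K^{d+1})^d$.*

*Proof.* We show, for $j=0,\dots,d$, that there are $x\in A$ and $q\le(2K^{d+1})^j$ such that at least $j$ coordinates of $x$ are multiples of $1/q$. For $j=0$, take any point of $A$ and $q=1$.

Given $x$ and $q$ for some $j<d$, Lemma 3.1 provides $r\le K^d$ and $p\in\frac1{qr}\mathbb Z^d$ with $\|x-p\|<\frac1{qrK}$. If $x_k$ is a multiple of $1/q$, then $x_k=p_k$, because both are multiples of $\frac1{qr}$ and they differ by less than $\frac1{qr}$.

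Put $q'=2qrK\le 2K^{d+1}q$. If $x=p$, all coordinates of $x$ are multiples of $1/q'$, and we are done. Otherwise, let $x'$ be the point on the ray from $p$ through $x$ with $\|x'-p\|=1/q'$. By Definition 3.2, $x'\in A$. The $j$ coordinates already rounded have not moved. A coordinate at which $\|x'-p\|$ is attained is not among them, and it equals $p_k\pm1/q'$. Thus at least $j+1$ coordinates of $x'$ are multiples of $1/q'$. □

Lemma 3.4 gives no bound on numerators. For payoff vectors, such a bound will come from the game itself.

## 4. Complexity Analysis

### 4.1 Setup and Problems Analyzed

An input game lists its players and its constraints, and its worths are rational numbers supplied by an oracle. A *polynomial-time oracle* computes $v(S)$ from the game and $S$ in polynomial time. More generally, an **NPSV** *oracle* is a non-deterministic polynomial-time machine that has an accepting computation for each $S$, and outputs $v(S)$ on every accepting computation. In either case, worths have polynomial size.

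The problems CORE-CHECK and BARGAININGSET-CHECK ask whether a given rational vector $\hat x$ belongs to $\mathscr C$ and to $\mathscr B$, respectively. The problems CORE-NONEMPTINESS and BARGAININGSET-NONEMPTINESS ask whether these sets are non-empty. Recall that $\mathbf D^P$ consists of the intersections of a language in **NP** with a language in co-**NP**.

| Problem | Constrained | No auxiliary integer variables | No integer variables | TU |
|---|---|---|---|---|
| CORE-CHECK | $\mathbf D^P$ | co-**NP** | co-**NP** | co-**NP** |
| BARGAININGSET-CHECK | $\mathbf\Pi_2^P$ | $\mathbf\Pi_2^P$ | $\mathbf\Pi_2^P$ | $\mathbf\Pi_2^P$ |
| CORE-NONEMPTINESS | $\mathbf\Sigma_2^P$ | $\mathbf\Sigma_2^P$ | $\mathbf\Sigma_2^P$ | co-**NP** |
| BARGAININGSET-NONEMPTINESS | $\mathbf\Sigma_3^P$ | $\mathbf\Sigma_3^P$ | $\mathbf\Sigma_3^P$ | trivial |

Figure 1: The classification. Each column is a special case of the one on its left.

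**Theorem 4.1** (Greco et al., 2010). *Each problem in Figure 1 is complete for the class shown. Hardness holds for cohesive games with polynomial-time oracles and without auxiliary real variables. Membership holds for **NPSV** oracles, with any number of auxiliary real variables.*

The entry "trivial" stands for the classical theorem that a TU game with an imputation has a non-empty bargaining set (Davis & Maschler, 1963). The other entries are established in Theorems 4.4 and 4.7, using the following textbook facts.

**(F1)** The truth problems for Boolean formulae with prefixes $\forall$, $\exists\forall$, $\forall\exists$, and $\exists\forall\exists$ are complete for co-**NP**, $\mathbf\Sigma_2^P$, $\mathbf\Pi_2^P$, and $\mathbf\Sigma_3^P$, respectively (Wrathall, 1976). Deciding whether one formula is unsatisfiable and a second one, in conjunctive normal form, is satisfiable is $\mathbf D^P$-complete (Papadimitriou & Yannakakis, 1984).

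**(F2)** Whether a rational system of strict and non-strict linear inequalities has a real solution is decidable in polynomial time. If a rational system of non-strict linear inequalities has an integer solution, then it has one of polynomial size (see Schrijver, 1986).

**(F3)** If finitely many half-spaces of $\mathbb R^d$ have no common point, then some $d+1$ or fewer of them have no common point (Helly's theorem).

### 4.2 Hardness Results

Let $\Phi$ be a Boolean formula over three disjoint sets of variables $X=\{X_1,\dots,X_m\}$, $Y=\{Y_1,\dots,Y_n\}$, and $Z$. We allow $m=0$, and we assume $n\ge2$ by adding unused variables. An *assignment* to a set of variables is a set consisting of exactly one literal of each of them. A *model* is an assignment to $X\cup Y\cup Z$ that satisfies $\Phi$.

The players are all the literals, together with two further players $a$ and $b$. The *units* are the $u=m+2$ sets
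$$\{a\},\quad\{b\},\quad\{X_1,\bar X_1\},\ \dots,\ \{X_m,\bar X_m\}.$$
The games $\mathcal G_C$ and $\mathcal G_B$ have the following polynomial-time worth functions:
$$v_C(S)=\begin{cases}u&\text{if $S$ contains every unit and }|N\setminus S|\le1,\\ u/2&\text{if $S$ is a model},\\0&\text{otherwise;}\end{cases}$$
$$v_B(S)=\begin{cases}u&\text{if }S=N,\\ 1&\text{if $S$ is an assignment to $Y$, or the union of a unit and a model},\\0&\text{otherwise.}\end{cases}$$

Both games are cohesive. Indeed, every coalition of positive worth contains $Y_1$ or $\bar Y_1$, so a partition has at most two such parts. A part of worth $u$ leaves out at most one player, and singletons have worth $0$. Any other part has worth at most $u/2$.

For both games we use the same constraints, over real player variables only:
$$\mathtt{LC}=\{x_k\ge0\mid k\in N\}\ \cup\ \{x(U)=1\mid U\text{ is a unit}\}.$$
Any vector with entries in $[0,1]$, indexed by a coalition that contains no unit, extends to a solution of $\mathtt{LC}$.

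Let $P$ be the set of solutions of $\mathtt{LC}$ that vanish outside the units. Since $v(N)=u$, these are the only $N$-feasible vectors of either constrained game. All of them are imputations, because they are non-negative and sum to $v(N)$. If $m=0$, then $P$ consists of a single vector $\hat x$, which is an imputation of the two TU games as well.

We pass between $P$ and assignments to $X$ as follows:

- For $x\in P$, the assignment $\alpha(x)$ takes from each pair $\{X_i,\bar X_i\}$ a literal of smallest payoff. This payoff is at most $1/2$.
- For an assignment $\alpha$ to $X$, the vector $x^\alpha\in P$ pays $0$ to the literals in $\alpha$ and $1$ to their opposites.

**Lemma 4.2.** *Consider $\mathcal G_C|_{\mathtt{LC}}$ or, when $m=0$, also $\mathcal G_C$.*

*(1) If $x\in P$ is in the core, then no model contains $\alpha(x)$.*

*(2) If no model contains the assignment $\alpha$ to $X$, then $x^\alpha$ is in the core.*

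*Proof.* (1) Suppose that a model $M$ contains $\alpha(x)$. Put $y_k=x_k+1/|M|$ for $k\in M$. Then $y(M)\le m/2+1=v_C(M)$. Moreover, all entries of $y$ lie in $[0,1]$, and $M$ contains no unit. So $y$ is $M$-feasible, and $M$ blocks $x$.

(2) Suppose that $S$ blocks $x^\alpha$. Then $v_C(S)>x^\alpha(S)$, which forces $S$ to be a model. The constraints cap the payoff of each literal over $X$ at $1$, so $S$ contains no such literal that is already paid $1$. Hence $S\supseteq\alpha$. □

Call an assignment $\alpha$ to $X$ *winning* if, for every assignment $\beta$ to $Y$, some model contains $\alpha\cup\beta$.

**Lemma 4.3.** *Consider $\mathcal G_B|_{\mathtt{LC}}$ or, when $m=0$, also $\mathcal G_B$.*

*(1) If $x\in P$ is in the bargaining set, then $\alpha(x)$ is winning.*

*(2) If $\alpha$ is winning, then $x^\alpha$ is in the bargaining set.*

*Proof.* (1) Given $\beta$, let $S$ consist of the opposites of the literals in $\beta$. Paying $1/n$ to each member of $S$ is an objection of any $i\in S$ against $a$. Let $(z,T)$ be a counterobjection. Then $z_k\ge x_k\ge0$ on $T$, and $z_a\ge1$.

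Since $i\notin T$, the definition of $v_B$ forces $T=\{a\}\cup M$ for a model $M$. Thus $z(T)\le1$, and $z$ vanishes on $M$. It follows that $M$ is disjoint from $S$, that is, $M\supseteq\beta$. It also follows that $x$ vanishes on $M$, whence $M\supseteq\alpha(x)$.

(2) Let $x=x^\alpha$, and let $(y,S)$ be an objection to $x$ against a player $j$. Since $v_B(S)>x(S)$, the coalition $S$ is an assignment to $Y$.

If $x_j=0$, put $T=\{j\}$. Otherwise, $j$ lies in a unit $U$. In this case, choose a model $M$ that contains $\alpha$ and the opposites of the literals in $S$, and put $T=U\cup M$. In both cases $j\in T$, $T\cap S=\varnothing$, and $x(T)=v_B(T)$. So the restriction of $x$ to $T$ is a counterobjection. □

All the lower bounds can now be read off.

**Theorem 4.4.** *The hardness claims of Theorem 4.1 hold. For the co-**NP** and $\mathbf\Pi_2^P$ bounds on the checking problems, the input vector can be taken to be an imputation.*

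*Proof.* We reduce from the problems in (F1). By the two lemmas, $\mathscr C(\mathcal G_C|_{\mathtt{LC}})\ne\varnothing$ if and only if $\exists X\,\forall Y\forall Z\,\neg\Phi$ is true, and $\mathscr B(\mathcal G_B|_{\mathtt{LC}})\neq\varnothing$ if and only if $\exists X\,\forall Y\,\exists Z\,\Phi$ is true. This gives the $\mathbf\Sigma_2^P$ and $\mathbf\Sigma_3^P$ bounds.

From now on, let $m=0$. By the same lemmas, $\hat x\in\mathscr C(\mathcal G_C)$ if and only if $\Phi$ is unsatisfiable, and $\hat x\in\mathscr B(\mathcal G_B)$ if and only if $\forall Y\,\exists Z\,\Phi$ is true. This gives the bounds for the checking problems on TU games.

Next, any $x\in\mathscr C(\mathcal G_C)$ satisfies $x_\ell=x(N)-x(N\setminus\{\ell\})\le u-u=0$ for every literal $\ell$, so any model would block it. Hence $\mathscr C(\mathcal G_C)\ne\varnothing$ if and only if $\Phi$ is unsatisfiable. This gives the co-**NP** bound for non-emptiness.

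Finally, let $\Phi'$ be in conjunctive normal form. Let $\mathtt{LC}'$ have an auxiliary integer variable $0\le t\le1$ for each variable of $\Phi'$. Represent literals by $t$ or $1-t$, and require the literals of each clause to sum to at least $1$. If $\Phi'$ is satisfiable, then $\mathcal G_C|_{\mathtt{LC}'}$ has the same feasible vectors as $\mathcal G_C$. Otherwise, it has none. So $\hat x\in\mathscr C(\mathcal G_C|_{\mathtt{LC}'})$ if and only if $\Phi$ is unsatisfiable and $\Phi'$ is satisfiable, which gives the $\mathbf D^P$ bound. □

### 4.3 Membership Results

Fix a game $\mathcal G|_{\mathtt{LC}}$ with an **NPSV** oracle. Let $D$ be the total number of player and auxiliary variables. Let $\Omega_S$ be the set of solutions $w$ of $\mathtt{LC}$ with $w(S)\le v(S)$, where $w_k$ is the value of the variable of player $k$. We use three basic predicates:
$$\begin{aligned}
\mathrm{Feas}_S(y)&:\quad\exists w\in\Omega_S\ \text{ with } w_k=y_k\text{ on }S;\\
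\mathrm{Block}_S(x)&:\quad\exists w\in\Omega_S\ \text{ with } w_k>x_k\text{ on }S;\\
\mathrm{Counter}_{S,T}(x,y)&:\quad\exists w\in\Omega_T\ \text{ with } w_k\ge y_k\text{ on }T\cap S\text{ and }w_k\ge x_k\text{ on }T\setminus S.
\end{aligned}$$
With $i\in S$ and $j\notin S$, the definitions of Section 2 become:
$$\begin{aligned}
\mathrm{Imp}(x)&=\mathrm{Feas}_N(x)\wedge\neg\mathrm{Block}_N(x)\wedge\textstyle\bigwedge_k\neg\mathrm{Block}_{\{k\}}(x),\\
\mathrm{Core}(x)&=\mathrm{Feas}_N(x)\wedge\textstyle\bigwedge_S\neg\mathrm{Block}_S(x),\\
\mathrm{Just}_{i,j,S}(x,y)&=\mathrm{Feas}_S(y)\wedge\textstyle\bigwedge_{k\in S}(y_k>x_k)\wedge\bigwedge_{T:\,j\in T,\ i\notin T}\neg\mathrm{Counter}_{S,T}(x,y),\\
\mathrm{Barg}(x)&=\mathrm{Imp}(x)\wedge\textstyle\bigwedge_{i,j,S}\neg\exists y\,\mathrm{Just}_{i,j,S}(x,y).
\end{aligned}$$

We first record a standard fact, in a form that covers strict inequalities.

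**Lemma 4.5.** *A satisfiable rational system of mixed-integer linear inequalities, strict or not, has a solution of polynomial size. Hence the three basic predicates, on rational arguments, are in **NP**.*

*Proof.* Clear denominators. By Lemmas 3.3 and 3.4, there is a solution with a common denominator $q$ of polynomial size. Replace each real variable by an integer variable divided by $q$, and clear denominators again. Each strict inequality $c\cdot w<c_0$ is now equivalent to $c\cdot w\le c_0-1$, so (F2) applies.

To verify a basic predicate, run the oracle non-deterministically to obtain the one worth involved, and guess $w$. □

The next lemma supplies the small certificates for both solution concepts at once.

**Lemma 4.6.**

*(1) Each of $\mathscr C$ and $\mathscr B$, if non-empty, contains a vector of size polynomial in the size of the game.*

*(2) If a rational vector $\hat x$ admits a justified objection, then it admits one of size polynomial in the sizes of the game and of $\hat x$.*

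*Proof.* The sets in question are defined by $\mathrm{Core}(x)$, by $\mathrm{Barg}(x)$, and by $\mathrm{Just}_{i,j,S}(\hat x,y)$ for suitable $i,j,S$. We bound denominators first, and magnitudes afterwards.

The atoms of these formulae are integrality conditions and linear (in)equalities. Clear denominators in each atom separately, and regard each subformula as a subset of the space of all variables in its scope. By Lemma 3.3.(1) and (2), all atoms are $K_0$-conical for one integer $K_0$ of polynomial size.

Boolean operations do not change this parameter. Quantifier blocks are nested at most two deep, and each binds at most $D$ variables. So, by Lemma 3.3.(3), our sets are $K$-conical for
$$K=\bigl(2(2K_0)^{D+1}\bigr)^{D+1}.$$
This number has polynomial size. By Lemma 3.4, each of the sets, if non-empty, contains a point with a common denominator of polynomial size.

It remains to bound the coordinates of this point by numbers of polynomial size. Lower bounds suffice, because feasibility bounds the sum of the coordinates by a worth.

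In (2), we have $y_k>\hat x_k$. In (1), the point is an imputation $x$. Fix a player $k$. If $x_k>v(\{k\})$, we have our bound. Otherwise, $x_k$ is $\{k\}$-feasible, so by Lemma 4.5 some $\{k\}$-feasible number has polynomial size. Since $\{k\}$ does not block $x$, this number is at most $x_k$. □

**Theorem 4.7.** *The membership claims of Theorem 4.1 hold.*

*Proof.* By Lemma 4.5, each basic predicate is in **NP**, and it remains so if a coalition is guessed as well.

**CORE-CHECK.** The condition $\mathrm{Feas}_N(\hat x)$ is in **NP**, and the absence of a blocking coalition is in co-**NP**. So the problem is in $\mathbf D^P$. If there are no auxiliary integer variables and $v(N)$ is known, then $\mathrm{Feas}_N(\hat x)$ is decidable in polynomial time: substitute $\hat x$, check its integrality conditions, and apply (F2). Its failure is therefore in **NP**, and the problem is in co-**NP**.

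**BARGAININGSET-CHECK.** We decide the complement in $\mathbf{NP}^{\mathbf{NP}}$. Test $\mathrm{Imp}(\hat x)$ by **NP** queries, and accept if it fails. Otherwise, guess $i,j,S$ and a vector $y$ of the size given by Lemma 4.6.(2). Then verify $\mathrm{Just}_{i,j,S}(\hat x,y)$ with two **NP** queries, one for feasibility and one for the existence of a counterobjection. So the problem is in $\mathbf\Pi_2^P$.

**Non-emptiness.** Guess a vector of the size given by Lemma 4.6.(1), and solve the corresponding checking problem. This puts CORE-NONEMPTINESS in $\mathbf\Sigma_2^P$ and BARGAININGSET-NONEMPTINESS in $\mathbf\Sigma_3^P$.

**TU games.** By (F3), the core is empty if and only if some $|N|+1$ or fewer of its defining inequalities are inconsistent. Guess them, obtain their worths from the oracle, and apply (F2). So CORE-NONEMPTINESS is in co-**NP**. □

This completes the proof of Theorem 4.1.

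## 5. Discussion and Conclusion

The closest earlier work is that of Greco et al. (2010), and our reductions reuse several of its devices. These are players for literals, opposite literals sharing a payoff of $1$, and a tight budget that keeps a counterobjection disjoint from the objection. The $\mathbf D^P$ construction is also theirs. The savings come from treating all units alike and from allowing $X$ to be empty. As a result, one rule answers objections against all paid players, one argument proves cohesiveness, and the checking problems are special cases. The emptiness certificate for TU cores is due to Malizia, Palopoli, and Scarcello (2007). The bargaining set of TU games was analyzed by Greco, Malizia, Palopoli, and Scarcello (2011).

Small witnesses for quantified linear conditions have a long history. Sontag (1985) placed real addition with a fixed number of alternations in the polynomial hierarchy, and Cucker and Koiran (1995) obtained related results for machines over the reals. More recently, Sugishita and Carvalho (2026) treated multilevel linear programs by decomposing feasible sets into generalized polyhedra and bounding the coefficients of their projections. Poss, Kurtz, Goerigk, and Henke (2026) obtained certificates for robust optimization from size bounds on polyhedra and mixed-integer hulls. Those polyhedral tools suggest another route to Lemma 4.6. Section 3 avoids their ingredients: it uses no vertices, determinants, duality, or quantifier elimination, and no bounds on integer variables.

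The two ideas behind Section 3 are known separately. That polyhedral sets are locally cones is central to the theory of Nef (1978), and it appears in the study of real addition with integers by Bès and Choffrut (2021). Repeated simultaneous approximation, with one coordinate settled in each round, is the method of Frank and Tardos (1987). We are not aware of an earlier use of the radius $1/(qK)$ as an invariant that Dirichlet's theorem carries through projections.

Lemmas 3.3 and 3.4 apply to any fixed depth of quantifier blocks. They may therefore be useful for other solution concepts defined by boundedly many rounds of objections and replies, provided that the payoffs involved can be bounded in magnitude.
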